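# Knot concordance, Dehn twists and signatures of finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran, Orr and Teichner found a knot that has vanishing Casson–Gordon invariants, is (2)-solvable, and is not (2.5)-solvable. We give an elementary proof of their theorem. From a hypothetical slice disk, or a rational (2.5)-solution, we build a closed 4-manifold of signature zero that has a finite cover of nonzero signature. The proof uses no $L^2$-invariants, noncommutative localization or Blanchfield forms. It also removes the multiplicity hypothesis of the original theorem.

**Contents**

1. Introduction
2. Homology of covers with finite-by-cyclic deck group
3. The knot and a closed 4-manifold
4. Dehn twists and solvable quotients
5. Signatures of finite covers
6. Casson–Gordon invariants

## 1. Introduction

A knot in $S^3$ is *topologically slice* if it bounds a locally flat disk in $B^4$. Cochran, Orr and Teichner [COT] filtered the concordance group by the subgroups $\mathcal F_{(h)}$ of $(h)$-solvable knots. Their main theorem concerns the knot of their Figure 6.1, whose construction we recall in Section 3. We write $K$ for this knot and $M$ for its zero surgery.

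**Theorem 1.1.**

(a) *$K$ is $(2)$-solvable, and its Casson–Gordon invariants vanish.*

(b) *$M$ is not rationally $(2.5)$-solvable.*

*In particular $\mathcal F_{(2)}/\mathcal F_{(2.5)}\neq0$, and $K$ bounds no locally flat disk in any rational homology $4$-ball.*

This contains [COT, Theorem 6.4]. There, (b) is proved for solutions of *multiplicity one*, meaning that the meridian generates the first homology of the solution modulo torsion. The other multiplicities are left open. Our argument does not distinguish between them.

### 1.1. Solvability and some history

Let $V$ be a compact connected oriented topological 4-manifold with boundary $M$. Let $V^{(n)}$ be the cover given by the $n$th derived subgroup of $\pi_1V$, and let $\lambda_n$ be its equivariant intersection form.

**Definition 1.2** ([COT, Definitions 1.2 and 4.1]). $V$ is a *rational $(2.5)$-solution* if $H_1(M;\mathbb Q)\to H_1(V;\mathbb Q)$ is an isomorphism and there are classes
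$$\ell_1,\dots,\ell_r\in H_2(V^{(3)};\mathbb Q),\qquad d_1,\dots,d_r\in H_2(V^{(2)};\mathbb Q)$$
that project to a basis of $H_2(V;\mathbb Q)$ and satisfy $\lambda_3(\ell_i,\ell_j)=0$ and $\lambda_2(\ell_i,d_j)=\delta_{ij}$.

$V$ is a *$(2)$-solution* if it is spin, $H_1(M)\to H_1(V)$ is an isomorphism, and some basis of $H_2(V)$ lifts to classes in $H_2(V^{(2)})$ on which $\lambda_2$, with its quadratic refinement, is standard hyperbolic.

Every $(2.5)$-solution is a rational one. So is the exterior of a locally flat disk in a rational homology ball, with $r=0$. (Such a disk has a normal bundle [FQ, §9.3].)

The proof in [COT] constructs higher-order Blanchfield forms over localized group rings and uses them to extend representations into universal solvable groups. It controls these representations by computing a monodromy and solving an equation in a skew polynomial ring. It then detects the obstruction with a von Neumann signature.

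Later work gave infinite rank [COT2] and, using other knots, reached every level of the filtration [CT], [CHL], [Ch3]. Rational solvability of other knots is treated in [Ch1], [CK], [CHL]. These papers prove more than we do in those directions, and we do not reprove their results or the general obstruction theory of [COT]. At level two and above, however, they all rely on von Neumann $\rho$-invariants and noncommutative duality. Theorem 1.1 turns out to need neither.

### 1.2. Dehn twists and finite covers

The knot $K$ comes from a fibered ribbon knot by two surgeries near a curve $\eta$, and this gives an explicit $(2)$-solution $W$. We glue $W$ to a supposed rational $(2.5)$-solution and obtain a closed manifold $X$ of signature zero.

The monodromy of the ribbon knot contains a Dehn twist. In a finite cover of the fiber, this twist lifts to twists that all have the same handedness. Consequently, if the lift of $\eta$ were null-homologous in the corresponding cover of $X$, a nonzero sum of squares would vanish. This lets us make $\eta$ nontrivial in a solvable, finite-by-cyclic quotient of $\pi_1X$. The two surgeries then contribute too many negative eigenvalues to the intersection forms of finite covers of $X$.

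Beyond standard algebraic topology, including Novikov additivity, we use three facts.

1. A compact topological manifold has the homotopy type of a finite complex [FNOP].
2. If $X'\to X$ is a $k$-fold cover of closed oriented topological 4-manifolds, then $\sigma(X')=k\,\sigma(X)$ [Sc], [FNOP].
3. (Krull) If $A$ is a finitely generated module over a commutative Noetherian ring and $\mathfrak a$ is an ideal, then each element of $\bigcap_n\mathfrak a^nA$ is annihilated by an element of $1+\mathfrak a$ [AM, Theorem 10.17].

From [COT] we take only the definitions and the description of the knot.

### 1.3. Outline and credits

Section 2 contains two algebraic lemmas, and Section 3 constructs $W$ and $X$. Section 4 shows that $\eta$ survives. Section 5 proves (b), and Section 6 finishes (a).

The plan of comparing $W$ with an unknown solution is due to [COT]. Lemma 2.1 is a form of the $p$-group argument of Casson and Gordon [CG], developed by Levine [Le], Letsche [Let] and Friedl [Fr]. Proposition 3.2(c) and Lemma 4.1 are counterparts of [COT, 4.3–4.5], and the proof of the latter is in the spirit of Milnor's duality for infinite cyclic covers [Mi]. Our sum of squares corresponds to the element $(x-1)(x^{-1}-1)$ found at the end of the computation in [COT, §6].

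The closest precedents for our use of finite covers are [CG] and Cha's iterated $p$-covers for links [Ch2]. Finite approximation of $L^2$-signatures is studied in [LS]. We use none of the results of these papers.

## 2. Homology of covers with finite-by-cyclic deck group

Fix a prime $q$. A group $\Gamma$ is *admissible* if it has a finite normal $q$-subgroup $Q$ with $\Gamma/Q\cong\mathbb Z$. Fix $t\in\Gamma\smallsetminus Q$, and let $m=[\Gamma:\langle t\rangle]<\infty$. Then $\mathbb Z\Gamma$ is free of rank $m$ over the commutative ring $\mathbb Z[t^{\pm1}]$.

If $\mathbb F$ is a field, a finitely generated $\mathbb F[t^{\pm1}]$-module is torsion exactly when it is finite-dimensional. We put $\Lambda=\mathbb R[t^{\pm1}]$, and *rank* means rank over $\Lambda$. A finitely generated $\Lambda$-module $A$ is the sum of a free module and a finite-dimensional one, so
$$\dim A/(t^k-1)A=k\operatorname{rank}A+O(1)\qquad(k\to\infty).\tag{2.1}$$

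**Lemma 2.1.** *Let $\mathcal C$ be a complex of finitely generated free $\mathbb Z\Gamma$-modules with $H_i(\mathbb F_q\otimes_{\mathbb Z\Gamma}\mathcal C)=0$. Then $H_i(\mathbb F\otimes_{\mathbb Z}\mathcal C)$ is finite-dimensional for $\mathbb F=\mathbb F_q$ and for $\mathbb F=\mathbb R$.*

*Proof.* Write $\mathbb F_q[\Gamma/Q]=\mathbb F_q[s^{\pm1}]$ and $\mathcal C'=\mathbb F_q[s^{\pm1}]\otimes_{\mathbb Z\Gamma}\mathcal C$. By hypothesis $s-1$ is surjective on $H_i(\mathcal C')$. So this module is torsion, and hence finite-dimensional.

Let $\mathfrak a$ be the kernel of $\mathbb F_q\Gamma\to\mathbb F_q[s^{\pm1}]$. It is generated by the augmentation ideal $\mathfrak b$ of $\mathbb F_qQ$, which is nilpotent because $Q$ is a $q$-group. Each $\mathfrak a^j/\mathfrak a^{j+1}$ is free over $\mathbb F_q[s^{\pm1}]$ on a basis of $\mathfrak b^j/\mathfrak b^{j+1}$. Thus $\mathbb F_q\otimes_{\mathbb Z}\mathcal C$ has a finite filtration whose quotients are finite sums of copies of $\mathcal C'$. This proves the case $\mathbb F=\mathbb F_q$.

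Now view the differentials as matrices over $\mathbb Z[t^{\pm1}]$. Their ranks over $\mathbb R(t)$ are at least their ranks over $\mathbb F_q(t)$. Hence $H_i(\mathbb R\otimes\mathcal C)$ is torsion too. ∎

**Lemma 2.2.** *Let $A$ be a finitely generated $\mathbb Z[t^{\pm1}]$-module. Suppose that $z\in A$ has infinite order and that $A_0=\mathbb Z[t^{\pm1}]z$ is a finitely generated abelian group. Then $z\notin q^nA$ for some $n$.*

*Proof.* Otherwise Krull's theorem gives $z\in qA_0$, so $A_0=qA_0$. A finitely generated abelian group with this property is finite. ∎

## 3. The knot and a closed 4-manifold

### 3.1. The example

We recall the construction that defines $K$ in [COT, §6, Figures 6.1–6.6].

Let $T$ be the punctured torus that fibers the complement of the figure-eight knot $J$, with monodromy $f$ fixing $\partial T$ pointwise. The eigenvalues of $f$ on $H_1(T;\mathbb R)$ are $\alpha^{\pm1}$, where $\alpha=(3+\sqrt5)/2$. Put
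$$H=T\times[0,1],\qquad \Sigma=\partial H,\qquad C=\partial T\times\{\tfrac12\}.$$
The mapping torus of $f\times\mathrm{id}$ is a ribbon disk exterior for $J\#-J$.

The curve called $B$ in [COT] is the boundary of a disk $\beta\times[0,1]\subset H$, where $\beta$ is a nonseparating arc in $T$. A Stallings twist on $B$ turns $J\#-J$ into a fibered knot $K_r$. Its zero surgery $M_r$ bounds the mapping torus
$$W_r=H\times\mathbb R\,/\,(p,s)\sim(h(p),s+1),\qquad h=D\circ(f\times\mathrm{id}).$$
Here $D$ is the twist along that disk. It restricts to a Dehn twist along $B$ and is homotopic to the identity of $H$. Choose a base point $*\in C$ outside the support of $D$, and let $t$ be the loop $*\times[0,1]$ in $M_r$.

The curve $\eta\subset M_r$ is chosen to be homotopic to $C$ in $W_r$. A solid torus around $\eta$ contains two zero-framed circles, which form a Hopf link in $S^3$. Surgery on them turns $K_r$ into $K$. Let $Y$ be the trace of this surgery, a cobordism from $M_r$ to $M$, and let $W=W_r\cup Y$.

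The two circles bound immersed disks near $\eta$ which meet each other once. Each disk has one double point with loop $\eta$ and one local kink of the opposite sign. Together with the cores of the handles they form spheres $e_1,e_2\subset Y$, whose equivariant intersection matrix is therefore
$$\begin{pmatrix}\eta+\eta^{-1}-2&1\\1&\eta+\eta^{-1}-2\end{pmatrix}.\tag{3.1}$$
We use nothing else about the example.

**Proposition 3.1.** *$W$ is a $(2)$-solution, and $\eta\in\pi_1(W)^{(2)}$.*

*Proof.* We have $W\simeq W_r\vee S^2\vee S^2$. Since $f-1$ is invertible on $H_1(T)$, the manifold $W_r$ is a homology circle and $\pi_1H$ is the commutator subgroup of $\pi_1W$. As $C$ is null-homologous in $H$, we get $\eta\in\pi_1(W)^{(2)}$.

Thus $e_1,e_2$ form a basis of $H_2(W)$, and (3.1) becomes standard hyperbolic modulo $\pi_1(W)^{(2)}$. The quadratic refinement vanishes on each $e_i$, since it is determined by $\lambda_2(e_i,e_i)$. The ordinary form is even and $H_1(W)$ is torsion-free, so $W$ is spin.

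Finally, $\pi_1M\to\pi_1Y\cong\pi_1M_r\to\pi_1W$ is onto. So $H_1(M)\to H_1(W)$ is a surjection $\mathbb Z\to\mathbb Z$, hence an isomorphism. ∎

### 3.2. The closed manifold

From here to the end of Section 5, **suppose that $V$ is a rational $(2.5)$-solution for $M$**. After rescaling the $\ell_i$ and $d_i$, we may assume that the $\ell_i$ are integral. Put
$$U=Y\cup_M-V,\qquad X=W\cup_M-V=W_r\cup_{M_r}U,\qquad\pi=\pi_1(X,*).$$
Both $W$ and $V$ have signature zero, so $\sigma(X)=0$. Also $H_1(X;\mathbb Q)\cong\mathbb Q$ is generated by $t$. Let $\phi:\pi\to\mathbb Z$ be an epimorphism. Then $\phi(t)\ne0$ and $\phi(\pi_1H)=0$. The number $|\phi(t)|$ is the multiplicity, and it will play no role.

By duality $H_3(V;\mathbb Q)\cong H^1(V,M;\mathbb Q)=0$. Since $H_1(M)\cong H_1(Y)$, the manifold $U$ arises from $-V$ by attaching two 2-handles along null-homologous curves. Hence the homology $H_*(U,t;\mathbb Q)$, relative to the circle $t$, is concentrated in degree 2. There it has dimension $2r+2$, and the $\ell_i$ are independent in it. **Fix a prime $q$** for which these statements also hold over $\mathbb F_q$. All but finitely many primes will do.

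An *admissible quotient* is a quotient $\Gamma$ of $\pi$ through which $\phi$ factors, such that $\ker(\Gamma\to\mathbb Z)$ is a finite $q$-group. Let $X_\Gamma$ be the associated cover and $U_\Gamma$ the preimage of $U$. As before, $m=[\Gamma:\langle t\rangle]$.

The kernel of $\pi_1W_r\to\Gamma$ is a subgroup of finite index in $\pi_1H$. Let $\widetilde H$ be the corresponding cover of $H$. The preimage of $W_r$ in $X_\Gamma$ consists of finitely many copies of $\widetilde H\times\mathbb R$.

**Proposition 3.2.** *Let $\Gamma$ be an admissible quotient.*

(a) *$H_1(X_\Gamma;\mathbb F_q)$ and $H_1(X_\Gamma;\mathbb R)$ are finite-dimensional.*

(b) *$H_2(U_\Gamma;\mathbb R)$ and $H_2(X_\Gamma;\mathbb R)$ have rank $m(2r+2)$.*

(c) *If $\Gamma^{(3)}=1$, the lifts of the $\ell_i$ span a totally isotropic submodule $\mathcal L\subset H_2(X_\Gamma;\mathbb R)$ of rank $mr$.*

*Proof.* The preimage $t_\Gamma$ of the circle $t$ consists of $m$ lines. Also $H_*(X_\Gamma,U_\Gamma)$ is finitely generated over $\mathbb Z$, by the description of the preimage of $W_r$. So, over a field, both maps
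$$H_*(U_\Gamma,t_\Gamma)\leftarrow H_*(U_\Gamma)\to H_*(X_\Gamma)$$
have finite-dimensional kernel and cokernel. We may therefore work with a finite free $\mathbb Z\Gamma$-complex $\mathcal C$ for the pair $(U_\Gamma,t_\Gamma)$.

By Lemma 2.1, the homology of $\mathcal C$ over $\mathbb F_q$ and over $\mathbb R$ is finite-dimensional outside degree 2. This gives (a). The Euler characteristic of $\mathbb R\otimes\mathcal C$ over $\Lambda$ is $m(2r+2)$, which gives (b).

If $\Gamma^{(3)}=1$, the $\ell_i$ lift to $U_\Gamma$, and their translates have zero intersection numbers. Enlarge $\mathcal C$ by $r$ free generators in degree 3 whose boundaries represent these lifts. By the choice of $q$, the enlarged complex satisfies the hypothesis of Lemma 2.1 with $i=3$. The kernel of $(\mathbb R\Gamma)^r\to H_2(\mathbb R\otimes\mathcal C)$ is a quotient of its third real homology. So this kernel is torsion, and (c) follows. ∎

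## 4. Dehn twists and solvable quotients

In this section homology has real coefficients unless others are shown. Let $\Gamma$ be an admissible quotient. Let $\widetilde H\times\mathbb R\subset X_\Gamma$ be the component over $W_r$ that contains the base point, and put $\widetilde\Sigma=\partial\widetilde H$.

The deck transformation $t$ acts on this component by $(p,s)\mapsto(\tilde h(p),s+1)$, where $\tilde h$ is the lift of $h$ fixing the base point. The disk $\beta\times[0,1]$ lifts to disjoint disks. Hence $\tilde h=\widetilde D\circ g$, where $\widetilde D$ twists along all of these disks and $g$ is the lift of $f\times\mathrm{id}$ fixing the base point. On $H_1(\widetilde\Sigma)$ we have
$$\widetilde Dv=v+\varepsilon\sum_b(v\cdot b)\,b.\tag{4.1}$$
Here $b$ runs over the lifts of $B$ to $\widetilde\Sigma$, and the sign $\varepsilon=\pm1$ is the same for all of them.

Let $N=X_\Gamma\smallsetminus(\operatorname{int}\widetilde H\times\mathbb R)$. This is a $t$-invariant manifold with boundary $\widetilde\Sigma\times\mathbb R$. Since $H_*(X_\Gamma,N)$ is finite-dimensional, $H_2(N)$ has rank $m(2r+2)$. The subspace
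$$P=\ker\big(H_1(\widetilde\Sigma)\to H_1(N)\big)$$
is $\tilde h$-invariant.

**Lemma 4.1.** *If $\Gamma^{(2)}=1$, then $v\cdot w=0$ for all $v,w\in P$.*

*Proof.* The classes $\ell_i,d_i,e_1,e_2$ all lift to $U_\Gamma\subset N$, and $\eta$ is trivial in $\Gamma$. Their intersection matrix over $\mathbb R\Gamma$ therefore has the block form
$$\pm\begin{pmatrix}0&I\\I&*\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
which is invertible. So their translates span a submodule $\mathcal E\subset H_2(N)$ of rank $m(2r+2)$, and $H_2(N)/\mathcal E$ is torsion.

Choose $x\in H_2(N,\partial N)$ with boundary $v\times\{0\}$. Because the matrix is invertible, we can subtract an element of $\mathcal E$ from $x$ to make it orthogonal to $\mathcal E$. The $\Lambda$-linear map
$$H_2(N)\to\Lambda,\qquad y\mapsto\sum_j(x\cdot t^{-j}y)\,t^j$$
then factors through a torsion module, so it is zero. Thus $x\cdot y=0$ for every $y\in H_2(N)$.

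Since $P$ is finite-dimensional, there is a compact set $\Omega\subset N$ containing $\widetilde\Sigma\times\{0\}$ in which every class of $P$ bounds. For $n\in\mathbb Z$, the map $t^n$ carries $\tilde h^{-n}w\times\{0\}$ to $w\times\{n\}$. Hence $w\times\{n\}$ bounds a chain in $t^n\Omega$.

For large $n$, both $t^n\Omega$ and $t^{-n}\Omega$ miss a fixed relative cycle representing $x$. Cap off the cylinder $w\times[-n,n]\subset\partial N$ with chains in these two sets. The result is a 2-cycle $y$ that meets $x$ only along the cylinder. Therefore $0=x\cdot y=\pm\,v\cdot w$. ∎

The next statement is the heart of the proof.

**Proposition 4.2.** *Suppose $\Gamma^{(2)}=1$. Let $a,a'\in H_1(\widetilde\Sigma)$ satisfy $ga=\kappa a$ and $ga'=\kappa^{-1}a'$ for a real $\kappa\neq0$. If $a$ and $a'$ vanish in $H_1(X_\Gamma)$, then*
$$\sum_b(a\cdot b)(a'\cdot b)=0.$$

*Proof.* Let $L=\ker(H_1(\widetilde\Sigma)\to H_1(\widetilde H))$. This subspace is isotropic, is $g$-invariant, and contains every $b$. The Mayer–Vietoris sequence of $X_\Gamma=(\widetilde H\times\mathbb R)\cup N$ gives $l,l'\in L$ such that $a+l$ and $a'+l'$ lie in $P$. By (4.1), the element
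$$w=(\tilde h-\kappa^{-1})(a'+l')=(g-\kappa^{-1})l'+\varepsilon\kappa^{-1}\sum_b(a'\cdot b)\,b$$
lies in both $P$ and $L$. Lemma 4.1 gives $0=(a+l)\cdot w=a\cdot w$. But
$$a\cdot gl'=g^{-1}a\cdot l'=\kappa^{-1}\,a\cdot l',$$
so the first term of $w$ contributes nothing to $a\cdot w$. What remains is the stated sum, multiplied by $\varepsilon\kappa^{-1}$. ∎

**Lemma 4.3.** *Let $\gamma\in\pi_1H$ be trivial in the admissible quotient $\Gamma$, and suppose its lift is nonzero in $H_1(X_\Gamma)$. Then $\gamma$ is nontrivial in an admissible quotient $\Gamma'$ that maps onto $\Gamma$ with abelian kernel.*

*Proof.* The group $A=H_1(X_\Gamma;\mathbb Z)$ is a finitely generated $\mathbb Z[t^{\pm1}]$-module. The class $z$ of the lift has infinite order, and $\mathbb Z[t^{\pm1}]z$ lies in the image of the finitely generated group $H_1(\widetilde H;\mathbb Z)$. By Lemma 2.2, $z\notin q^nA$ for some $n$.

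By Proposition 3.2(a), $A/qA$ is finite, so $A/q^nA$ is a finite $q$-group. The kernel of $\pi_1X_\Gamma\to A/q^nA$ is characteristic in $\pi_1X_\Gamma$, hence normal in $\pi$. Let $\Gamma'$ be the quotient of $\pi$ by it. ∎

**Theorem 4.4.** *There is an admissible quotient $\Gamma$ with $\Gamma^{(3)}=1$ in which $\eta$ is nontrivial.*

*Proof.* We apply Proposition 4.2 twice. Let $\xi\in\pi_1H$ be the loop obtained by joining the ends of $\beta$ to the base point along $\partial T$. Its class in $H_1(T)$ is nonzero and integral, so it is not an eigenvector of $f$.

*Step 1.* Take $\Gamma_0=\mathbb Z$, so that $\widetilde H=H$. Suppose $\xi$ vanishes in $H_1(X_{\Gamma_0})$. Then so does $t\xi=f\xi$, and hence so does all of $H_1(T)$. Apply Proposition 4.2 to eigenvectors $a,a'\in H_1(T\times\{0\})$ with eigenvalues $\alpha^{\pm1}$. We get $(a\cdot B)(a'\cdot B)=0$.

Up to sign, these factors are the intersection numbers $a\cdot\xi$ and $a'\cdot\xi$ in $T$. Both are nonzero, because $\xi$ is not an eigenvector. So $\xi$ does not vanish. By Lemma 4.3 it is nontrivial in an admissible quotient $\Gamma_1$ with $\Gamma_1^{(2)}=1$.

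*Step 2.* Now take $\Gamma_1$. The loop $C$ is trivial in $\Gamma_1$. Its lift $c$ through the base point is fixed by $g$, because $f\times\mathrm{id}$ fixes $C$ pointwise.

Write $\widetilde H=\widetilde T\times[0,1]$. Since $\xi$ is nontrivial in $\Gamma_1$ and $C$ is trivial, each lift of $\beta$ joins two different boundary circles of $\widetilde T$. Hence some lift of $B$ crosses $c$ exactly once, and
$$\sum_b(c\cdot b)^2>0.$$
Proposition 4.2, with $a=a'=c$ and $\kappa=1$, shows that $c\ne0$ in $H_1(X_{\Gamma_1})$. By Lemma 4.3, $C$ is nontrivial in an admissible quotient $\Gamma$ with $\Gamma^{(3)}=1$. So is its conjugate $\eta$. ∎

## 5. Signatures of finite covers

*Proof of Theorem 1.1(b).* Take $\Gamma$ from Theorem 4.4. Since $\phi(\eta)=0$, the element $\eta$ has finite order $n\ge2$ in $\Gamma$. Let
$$X_k=X_\Gamma/\langle t^k\rangle.$$
This is a cover of $X$ of degree $mk$, so $\sigma(X_k)=0$. We use real coefficients and let $k\to\infty$.

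The Wang sequence reads
$$0\to H_2(X_\Gamma)/(t^k-1)H_2(X_\Gamma)\to H_2(X_k)\to H_1(X_\Gamma).$$
By Proposition 3.2 and (2.1), $b_2(X_k)=mk(2r+2)+O(1)$. As the signature vanishes,
$$b^-(X_k)=mk(r+1)+O(1).\tag{5.1}$$
We now find a negative semidefinite subspace that is larger than this.

First, the image $\mathcal L_k$ of $\mathcal L$ in $H_2(X_k)$ is totally isotropic. Applying (2.1) to $H_2(X_\Gamma)$ and to $H_2(X_\Gamma)/\mathcal L$ gives
$$\dim\mathcal L_k=mkr+O(1).$$

Second, consider the lifts of $e_1$ and $e_2$ to $X_k$. The lifts of each are indexed by the $mk$ cosets $\langle t^k\rangle\gamma$. Their intersection matrix is (3.1), with $\eta$ replaced by the permutation matrix of right multiplication by $\eta$. Since $\langle t^k\rangle$ is torsion-free, every cycle of this permutation has length $n$. So the matrix is a sum of $mk/n$ blocks, each with the $2n$ eigenvalues
$$2\cos(2\pi j/n)-3,\qquad 2\cos(2\pi j/n)-1\qquad(0\le j<n).$$
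All $n$ eigenvalues of the first kind are negative. At least one of the second kind is negative, since the cosines sum to zero when $n\geq 2$. The lifted spheres therefore span a space that contains a negative definite subspace of dimension $mk(1+1/n)$.

The spheres lie over $Y$, while $\mathcal L_k$ is carried by the preimage of $V$. So this negative definite subspace is orthogonal to $\mathcal L_k$ and meets it only in zero. Their sum is negative semidefinite. The intersection form of $X_k$ is nonsingular, so
$$b^-(X_k)\ \ge\ mk\Big(r+1+\frac1n\Big)-O(1).$$
For large $k$ this contradicts (5.1). Hence $V$ does not exist. ∎

## 6. Casson–Gordon invariants

Let $n$ be a prime power and $M_n$ the $n$-fold cyclic cover of $M$. Then $H_1(M_n)=\mathbb Z\oplus A_n$, where $A_n$ is the first homology of the branched cover and carries its linking form.

A character $\chi$ of $A_n$ of prime power order, together with the projection to $\mathbb Z=\langle s\rangle$, defines $\mathbb C(s)$-coefficients on $M_n$. Suppose $\chi$ and the projection extend over a 4-manifold bounded by $M_n$. The Casson–Gordon invariant $\tau(K,\chi)$ is then the difference of the Witt classes of its twisted and ordinary intersection forms [CG].

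The invariants of $K$ *vanish* if, for each $n$, there is a subgroup $G=G^\perp$ of $A_n$ such that $\tau(K,\chi)=0$ whenever $\chi|_G$ is trivial.

*Proof of Theorem 1.1(a).* By Proposition 3.1, only this vanishing remains. Let $W_n$ be the $n$-fold cyclic cover of $W$. It is homotopy equivalent to the mapping torus of $h^n$, wedged with the $2n$ lifts of $e_1,e_2$.

Since $f^n-1$ is injective on $H_1(T)$, the mapping torus has $H_2=0$ and first Betti number one. Its homology with any of the above $\mathbb C(s)$-coefficient systems vanishes, because its infinite cyclic cover has the homotopy type of a finite complex. So the $2n$ spheres are a basis of $H_2(W_n)$, with either integer or twisted coefficients. Every conjugate of $\eta$ in $\pi_1W$ lies in $[\pi_1H,\pi_1H]$ and is therefore trivial in $H_1(W_n)$. By (3.1), both intersection forms are hyperbolic.

The map $i_*:H_1(M_n)\to H_1(W_n)$ is onto, and its kernel $G$ lies in $A_n$. Every $\chi$ that is trivial on $G$ thus extends over $W_n$, and $\tau(K,\chi)=0$.

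It remains to check that $G=G^\perp$. The ordinary form is unimodular, so $H_2(W_n,M_n)$ is the direct sum of $H_2(W_n)$ and its torsion subgroup $G'$. The boundary map carries $G'$ isomorphically onto $G$. By duality $G'\cong\operatorname{Tors}H_1(W_n)=A_n/G$, so $|G|^2=|A_n|$. For $x\in G'$ and $y\in G$, naturality of linking pairings gives
$$\operatorname{lk}(\partial x,y)=\pm\operatorname{lk}(x,i_*y)=0.$$
Hence $G\subset G^\perp$, and the two have the same order. ∎
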